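\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\ax}{\mathrm{ax}}
\DeclareMathOperator{\tr}{tr}

\title{Touching and intersecting horizons in vacuum black-hole mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have indicated since 2006 that the marginally outer trapped
surfaces (MOTS) of two merging black holes can touch and pass through each
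other. We prove that this happens in smooth, asymptotically flat solutions of
the vacuum Einstein equations. First, we construct a merger in which the two
components of the initial apparent horizon evolve as strictly stable MOTS,
touch at one point and then intersect along a circle. The crossing persists
under small perturbations without symmetry. Second, we treat equal-mass
Brill--Lindquist data of total mass $m$ in the close limit. We find the
limiting world tubes of the individual horizons in closed form, and show that
they are the same for all uniformly spacelike axisymmetric slicings. In
geodesic slicing, and in harmonic slicing with unit initial lapse, the time of
first contact tends to $\pi m/\cosh(\sqrt3\pi/2)\approx0.41\,m$. The fraction
of each horizon which lies inside the other then comes arbitrarily close to
one, which is optimal.
\end{abstract}

\section{Introduction}

A numerical simulation locates a black hole by its marginally outer trapped
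surfaces (MOTS), since these can be found without knowing the future of the
spacetime. In a binary merger each hole starts with its own MOTS, and a common
apparent horizon later forms around both. The individual MOTS survive inside
it, and their fate is a basic question about the strong-field dynamics.

Soon after the first long evolutions of binaries~\cite{Pretorius},
Szil\'agyi, Pollney, Rezzolla, Thornburg and Winicour~\cite{SPRTW} found with
a harmonic code that the individual MOTS touch and then overlap slightly.
M\"osta \textit{et al.}~\cite{Mosta} followed a small black hole about halfway
into a large one and asked how far such a penetration can go. Pook-Kolb
\textit{et al.}~\cite{PK1,PK2} resolved the contact accurately and related it
to the self-intersection of the inner common MOTS. Later work has described
the eventual annihilation of the individual horizons~\cite{PHB} and the
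geometry at the instant of contact~\cite{Kastha}. Related surfaces have been
computed in sequences of initial data~\cite{PK0,LopezBooth} and in the
Schwarzschild spacetime~\cite{BHM,Sievers}. In all these studies the evidence
for the crossing in a binary is numerical.

The mathematical theory shows that a strictly stable MOTS evolves smoothly for
a short time~\cite{AMS}, that the trapped region has a smooth
boundary~\cite{AM,Eichmair}, and that two MOTS which come close enough are
enclosed by a common one~\cite{AMMS}. There are also constructions of data
with several horizons~\cite{CM} and of spacetimes in which a small black hole
falls into a large one~\cite{Hintz}. These results do not show that the
individual MOTS last long enough to meet, since they might lose stability or
run into a singularity first. Sections of the two Killing horizons of the
Kruskal spacetime do cross at the bifurcation sphere
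(cf.~\cite{SK,Sievers}), but they have no common exterior. To our knowledge,
the crossing has not been proved for any vacuum binary.

Here we prove it in two complementary situations. Theorem~\ref{thm:merger}
gives a whole merger. The initial apparent horizon has exactly two components,
and these remain smooth and strictly stable while they approach, touch and
intersect. The mass ratio is large and the slicing is chosen for the purpose.
Theorem~\ref{thm:BL} concerns standard data and general slicings. For two
equal Brill--Lindquist holes in the close limit, where a common horizon is
present from the start, it determines the world tubes of the individual
horizons. This yields the time of contact and shows that two strictly stable
horizons can penetrate each other by any fraction of their area less than one
(Corollary~\ref{cor:BL}).

Both proofs slide a surface from the initial slice along its outgoing light
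rays, and use the Raychaudhuri equation to control the change in its
expansion. Deformations of this kind go back to Eardley~\cite{Eardley}, and
Ben-Dov~\cite{BenDov} used thin tendrils along a light ray to build outer
trapped surfaces in Vaidya spacetimes. We turn them into smooth families of
exact, strictly stable MOTS.

Section~\ref{sec:system} reduces the evolution of a MOTS to an elliptic
equation on the initial slice. Section~\ref{sec:data} constructs the data for
the first theorem. The two mergers are treated in Sect.~\ref{sec:mergers}, and
Sect.~\ref{sec:concl} discusses what remains open. The weighted estimates for
the close limit are proved in the Appendix.

\section{Horizon Evolution System}\label{sec:system}

\subsection{Stability and apparent horizons}

Let $S$ be a closed surface with outward unit normal $\nu$ in a spacelike
slice with metric $g$, second fundamental form $K$ and future unit normal $n$.
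Let $\chi$ be its second fundamental form along $\ell=n+\nu$. The expansion is
$\theta=\tr\chi=H+\tr_SK$, and $S$ is a MOTS if $\theta=0$. The stability
operator $Lf$ is the variation of $\theta$ along $f\nu$. A MOTS is
\emph{strictly stable} if $Lf>0$ for some $f>0$, or equivalently if the
principal eigenvalue of $L$ is positive. We use three known facts.

\begin{itemize}
\item[(F1)] For a strictly stable MOTS, $L$ is invertible and $Lf\ge0$ implies
$f\ge0$~\cite{AMS}. By the implicit function theorem, a compact smooth family
of such MOTS persists, and is locally unique, under small smooth changes of
the spacetime metric and of the slices.

\item[(F2)] Suppose that a compact part of a slice has $\theta<0$ on its inner
boundary and $\theta>0$ on its outer boundary. The \emph{trapped region} is
the union of all domains which contain the inner boundary and have
$\theta\le0$ on their own outer boundary. Its outer boundary, the
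\emph{apparent horizon}, is a smooth embedded MOTS~\cite{AM,Eichmair}.

\item[(F3)] Smooth vacuum data have a maximal globally hyperbolic development.
On a compact set, the solution depends continuously in $C^\infty$ on the data
near the causal past of that set. The local existence time and the bounds on
the solution depend only on local bounds for the data~\cite{Ringstrom}.
\end{itemize}

Our slices have three asymptotically flat ends, one exterior and one behind
each hole. We apply (F2) with large coordinate spheres in these ends as
boundaries.

We also use the following form of the contraction principle. Let $L_0$ be an
invertible linear map. Suppose that
$\|DP(u)-L_0\|\le\frac12\|L_0^{-1}\|^{-1}$ on a ball about $\hat u$ whose
radius is at least $r=2\|L_0^{-1}P(\hat u)\|$. Then $P$ has exactly one zero
in the ball. It lies within $r$ of $\hat u$ and depends smoothly on any
parameters on which $P$ does.

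\subsection{Reduction to the initial slice}

Let $\Sigma_\tau$ be a smooth family of spacelike slices in a vacuum
spacetime. Let $(s,x)\in\mathbb R\times\mathbb S^2$ be coordinates on part of
$\Sigma_0$, and let $S[u]$ be the graph $s=u(x)$, with expansion $\theta[u]$.
From each of its points we send out the null geodesic $\gamma_x(\lambda)$ with
initial tangent $\ell$. Along these rays
\begin{equation}\label{eq:riccati}
 \chi'=-\chi^2-\mathcal R,\qquad \theta'=-|\chi|^2,
\end{equation}
where the tidal matrix $\mathcal R$ is trace-free. Suppose that $\gamma_x$
meets $\Sigma_\tau$ at $\lambda=\Lambda$, before any focal point, and that the
points $\gamma_x(\Lambda)$ form an embedded surface $S_\tau[u]$. The rays are
normal to this surface, and its expansion along $\gamma_x'$ is
\begin{equation}\label{eq:P}
 P_\tau(u)=\theta[u]-\int_0^{\Lambda}|\chi|^2\,d\lambda .
\end{equation}

\begin{lemma}\label{lem:transport}
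$P_\tau$ is a smooth elliptic operator of second order. If $u\in C^2$ and
$P_\tau(u)=0$, then $S_\tau[u]$ is a smooth MOTS in $\Sigma_\tau$, and its
stability operator satisfies
\[
 DP_\tau(u)f=a_1L(a_2f).
\]
Here $a_1>0$, and $a_2$ is positive or negative according as $\partial_s$
points out of or into $S[u]$.
\end{lemma}

\begin{proof}
The ray is determined by $x$, $u(x)$ and $\nabla u(x)$. It is transverse to
$\Sigma_\tau$, so $\Lambda$ is a smooth function of these and of $\tau$. A
change of $\nabla^2u(x)$ alone changes $\chi(0)$ by a proportional amount. By
\eqref{eq:riccati} it then changes $\chi(\Lambda)$ by
$J^{T}\delta\chi(0)J$, with $J$ invertible. Taking the trace proves
ellipticity, so $C^2$ solutions are smooth~\cite{GT}.

A variation $\delta u=f$ produces a Jacobi field along $\gamma_x$ whose
product with $\gamma_x'$ is constant and equal to $f\,g(\partial_s,\nu)$. The
variation of the end point differs from this field by a multiple of
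$\gamma_x'$. Its normal component in $\Sigma_\tau$ is therefore $a_2f$.
Tangential displacements and changes in the scale of the null normal do not
contribute, because the expansion vanishes identically.
\end{proof}

The slicing enters \eqref{eq:P} only through $\Lambda$. Estimates for $P_\tau$
and $DP_\tau$ therefore need no bound on the extrinsic curvature of
$\Sigma_\tau$.

\subsection{Graphs in a conformal cylinder}

All our initial metrics have the form
\[
 g=\psi^4\bar g,\qquad \bar g=ds^2+d\vt^2+\sin^2\!\vt\,d\varphi^2 .
\]
The scalar curvature is $8\psi^{-5}A\psi$, where
$A=-\Delta_{\bar g}+\frac14$. The Green's function of $A$ with pole $q$ is
$1/(4\pi D_q)$. For $q$ on the axis $\vt=0$,
\[
 D_q=\bigl(2\cosh(s-s_q)-2\cos\vt\bigr)^{1/2}.
\]
We write $p$ for the point $s=\vt=0$ and put $D=D_p$. The factor
$\psi_S=\cosh(s/2)$ gives the Schwarzschild slice with a throat of unit
radius.

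The mean curvature of $S[u]$ towards increasing $s$ is
$\psi^{-2}\Hc_\psi(u)$, where
\begin{equation}\label{eq:H}
 \Hc_\psi(u)=-\operatorname{div}\frac{\nabla u}{W}
 +\frac4W\bigl(\partial_s\log\psi-\nabla u\cdot\nabla\log\psi\bigr),
 \qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
Here $\nabla$ and $\Delta$ refer to the unit sphere, and $\bar\nabla$ will
refer to $\bar g$. Note that $\Hc_{\psi_S}(0)=0$ and
$D\Hc_{\psi_S}(0)=1-\Delta$. On axisymmetric functions, $1-\Delta$ is an
isomorphism $C^2_\ax\to C^0_\ax$ (see Lemma~\ref{lem:green}).

We measure the distance from $\psi_S$ by
\[
 [\psi]=\sup_{|s|\le1}\bigl|\bar\nabla\log(\psi/\psi_S)\bigr|
 +\Bigl\|\sup_{|s|\le1}\bigl|\partial_s\bar\nabla\log(\psi/\psi_S)\bigr|
 \Bigr\|_{L^3(\mathbb S^2)} .
\]

\begin{lemma}\label{lem:foliation}
There are $s_0,N_0>0$ such that, if $\psi$ is smooth and $[\psi]<N_0$, the
slab $|s|\le s_0$ is covered by a smooth foliation of graphs $u^a$ with
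$\Hc_\psi(u^a)=a$ and $\partial_au^a>0$. The leaf $u^0$ is a strictly stable
minimal surface, and there is no other closed minimal surface in the slab.
Moreover $\|u^0\|_{C^1}\le C\|\Hc_\psi(0)\|_{L^3}$.
\end{lemma}

\begin{proof}
Since $W^{2,3}\subset C^1$, equation \eqref{eq:H} shows that
$\Hc_\psi-\Hc_{\psi_S}$ and its derivative are $O([\psi])$ as maps from a
small ball in $W^{2,3}$ to $L^3$. Take the ball small, and then $N_0$ small.
The contraction principle with $L_0=1-\Delta$ gives $u^a$ for $a$ in a fixed
interval, together with the bound on $u^0$. It also shows that
$\partial_au^a=D\Hc_\psi(u^a)^{-1}1$ lies between $\frac12$ and $\frac32$.
This gives the foliation and the strict stability. The leaves are smooth by
elliptic regularity. By the comparison principle, the leaf parameter $a$ has
no positive maximum or negative minimum on a closed minimal surface.
\end{proof}

\section{Initial Data}\label{sec:data}

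We shall place a small black hole next to a large one, in a region whose
evolution is known to arbitrary accuracy. To do so we shield the small hole
from the tidal field of the large one by a light shell of matter. We then
replace the matter by gravitational waves.

\subsection{A flat cavity on the horizon}

\begin{lemma}\label{lem:cavity}
For small $\delta>0$ there is a smooth, positive, axisymmetric function
$\psi_0$, even in $s$, with the following properties.
\begin{itemize}
\item[(a)] $A\psi_0=\beta^2$, with $\beta$ smooth and supported in the shell
$\delta/3\le D\le2\delta$.
\item[(b)] $\psi_0^4\bar g$ is flat in the cavity $D<\delta/3$.
\item[(c)] $\psi_0=\psi_S+\kappa\delta^3/D$ for $D\ge2\delta$, where $\kappa$
is a fixed constant.
\item[(d)] $[\psi_0]\to0$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi_*=2(2\cosh s+2\cos\vt)^{-1/2}$ is a multiple of the Green's
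function with pole opposite to $p$. Thus $\psi_*^4\bar g$ is the Euclidean
metric after an inversion. Both $\psi_*$ and $\psi_S$ are $1+O(D^2)$. On
$D\le3\delta$ put
\[
 w=\frac{\psi_S+\kappa\delta^3/D}{\psi_*}=1+\frac{\kappa\delta^3}{D}
 +O(\delta^2).
\]
The remainder has gradient $O(\delta)$, and these bounds do not depend on
$\kappa$ once $\delta$ is small. For large fixed $\kappa$ we therefore have
$w>1+2\kappa\delta^2$ on $D\le\delta/3$, $w<1+\kappa\delta^2$ on
$2\delta\le D\le3\delta$, and $\bar\nabla w\ne0$ in between.

Choose $\Phi$ with $\Phi(w)=w$ for $w\le1+\kappa\delta^2$, with $\Phi$
constant for $w\ge1+2\kappa\delta^2$, and with $-\Phi''$ the square of a
rescaled bump function. Set $\psi_0=\psi_*\Phi(w)$ on $D\le3\delta$ and use
(c) elsewhere. Then (b) holds, and (a) follows from
$A\psi_0=-\psi_*\Phi''(w)|\bar\nabla w|^2$. Finally,
$|\bar\nabla^j(\psi_0-\psi_S)|\le C\delta^3(\delta+D)^{-1-j}$ for $j\le2$ and
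$|s|\le1$, so $[\psi_0]\le C\delta^{2/3}$.
\end{proof}

Fix $\delta$ so small that $[\psi_0]<N_0$, that the shell lies in
$|s|<s_0/4$, and that $\partial_s\psi_0$ has a positive lower bound on
$s\ge s_0/2$. By symmetry the minimal leaf of Lemma~\ref{lem:foliation} is
$\{s=0\}$. It crosses the cavity in a flat disc.

Let $q$ be the point $s=\delta/100$, $\vt=0$, and let $y$ be Euclidean
coordinates in the cavity centered at $q$. The cavity contains the closed ball
$B_q=\{|y|\le2|y(p)|\}$. We insert the small hole by setting
\[
 \psi_\mu=\psi_0+\mu/D_q .
\]
In the cavity $1/(\psi_0D_q)$ is a multiple of $1/|y|$, so there
\begin{equation}\label{eq:schw}
 \psi_\mu^4\bar g=\Bigl(1+\frac{m_1}{2|y|}\Bigr)^4dy^2 ,
\end{equation}
with $m_1$ proportional to $\mu$. This is exactly Schwarzschild.

\subsection{Solving the vacuum constraints}

We use odd-parity extrinsic curvature, as in~\cite{BrandtSeidel}, together
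with the idea that short gravitational waves act like matter~\cite{Burnett}.

\begin{lemma}\label{lem:vacuum}
For each $\mu>0$ and all large $n$ there are smooth, axisymmetric vacuum data
$(g_n,K_n)$ on $(\mathbb R\times\mathbb S^2)\setminus\{q\}$, with three
asymptotically flat ends, such that:
\begin{itemize}
\item[(a)] $g_n=(\psi_\mu+v_n)^4\bar g$, where $v_n$ and $\partial_sv_n$ tend
to zero in $C^1(\mathbb R\times\mathbb S^2)$, and $v_n\to0$ in
$C^\infty(B_q)$;
\item[(b)] $K_n$ is supported in the shell, and $\tr_SK_n=0$ for every
axisymmetric surface $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=\sin\vt$, and let $\omega(s,\vt)$ vanish near the axis. The
symmetric tensor whose only components are
$\sigma_{s\varphi}=\rho^{-1}\partial_\vt\omega$ and
$\sigma_{\vt\varphi}=-\rho^{-1}\partial_s\omega$ is trace-free and
divergence-free for $\bar g$. It has $|\sigma|^2=2\rho^{-4}|d\omega|^2$. The
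data $g=\psi^4\bar g$, $K=\psi^{-2}\sigma$ therefore solve the constraints if
$A\psi=\frac18|\sigma|^2\psi^{-7}$. The normal of an axisymmetric surface is
orthogonal to $\partial_\varphi$, so $\tr_SK=-K(\nu,\nu)=0$.

Let $b_n(\vt)$ be a smoothed sawtooth, supported in $[1/n,\pi-1/n]$, with
$|b_n|\le n^{-2}$, $|b_n'|\le1$ and $|b_n'|\to1$ in measure. Put
$\xi=\beta\psi_\mu^{7/2}$ and $\omega=2\rho^2\xi b_n$. Then
\[
 E_n:=\tfrac18|\sigma|^2
 =\bigl(\xi b_n'+(\partial_\vt\xi+2\xi\cot\vt)b_n\bigr)^2
 +(b_n\partial_s\xi)^2 .
\]
Hence both $F_n=E_n\psi_\mu^{-7}-\beta^2$ and $\partial_sF_n$ tend to zero in
$L^4$. It remains to solve
\begin{equation}\label{eq:lich}
 Av_n=E_n(\psi_\mu+v_n)^{-7}-\beta^2 .
\end{equation}
The right side decreases with $v_n$. The functions $\pm A^{-1}|F_n|$ tend
uniformly to zero, and for large $n$ they are a supersolution and a
subsolution. Monotone iteration gives a smooth axisymmetric solution between
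them. The right side of \eqref{eq:lich} then tends to zero in $L^4$, so
$v_n\to0$ in $W^{2,4}\subset C^1$. Differentiating \eqref{eq:lich} in $s$
gives the same for $\partial_sv_n$. Off the shell $Av_n=0$, and
$v_n=O(e^{-|s|/2})$. This gives the smooth convergence and the asymptotic
flatness at $s=\pm\infty$ and at $q$.
\end{proof}

\subsection{The initial apparent horizon}

We take $s\to+\infty$ as the exterior end.

\begin{proposition}\label{prop:AH}
If $\mu$ is small and $n\ge n(\mu)$, the apparent horizon of $(g_n,K_n)$
consists of exactly two strictly stable spheres. One, $S_1$, is near the
throat of \eqref{eq:schw}. The other, $S_2$, is a graph near $\{s=0\}$. They
are the only connected closed minimal surfaces of $g_n$.
\end{proposition}

\begin{proof}
Take $n(\mu)$ so large that the $C^1$ norms in Lemma~\ref{lem:vacuum}(a) are
at most $\mu$. Consider sequences $\mu_j\to0$ and $n_j\ge n(\mu_j)$, with
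conformal factors $\psi^j$, and connected closed minimal surfaces $Z_j$. Since
$\partial_s\psi^j$ has the sign of $s$ for $|s|\ge s_0/2$, the $Z_j$ lie in
$|s|\le s_0/2$. A subsequence has a connected Hausdorff limit $Z$. We claim
that $Z=\{q\}$ or $Z\subset\{s=0\}$. The argument uses the maximum principle
for limit sets, in the manner of~\cite{White}.

Suppose that $Z\ne\{q\}$, so that $q$ is not an isolated point of $Z$. Let $a$
be the leaf parameter of Lemma~\ref{lem:foliation} for $\psi_0$, and suppose
that $\bar a=\max_Za>0$. On the set
$\mathcal C=\{|s|\le s_0/2,\ a\ge\bar a/2\}$ the leaves are strictly mean
convex. For large $M$, the Hessian of $e^{Ma}$ in the metric $\psi_0^4\bar g$
therefore has positive trace on every 2-plane over $\mathcal C$. The Hessian
of $\log|y|$ has nonnegative trace on every 2-plane in the flat cavity. Let
$\zeta$ be a cutoff function supported in the cavity and equal to one near
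$q$. For small $\iota>0$ the function
\[
 F=e^{Ma}+\iota\,\zeta\log|y|
\]
has the same positivity on $\mathcal C\setminus\{q\}$, and it tends to
$-\infty$ at $q$. Also, its value at some point of $Z\setminus\{q\}$ exceeds
its supremum on $\{a\le\bar a/2\}$. For large $j$ the maximum of $F$ on $Z_j$
is thus attained in a fixed compact subset of $\mathcal C\setminus\{q\}$.
Since $Z_j$ is minimal, the trace of the Hessian on its tangent plane is
nonpositive there. This contradicts the $C^1$ convergence $\psi^j\to\psi_0$ on
that subset. The function $e^{-Ma}$ excludes $\min_Za<0$ in the same way, and
the claim follows.

Hence, for small $\mu$, every connected closed minimal surface lies either in
$|s|<s_q/3$ or in $B_q$. In the first case, cut off $\psi_\mu+v_n-\psi_0$
between $|s|=s_q/3$ and $|s|=s_q/2$, and apply Lemma~\ref{lem:foliation}.
There is exactly one such surface, $S_2$. In the second case, put
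$|y|=\frac12m_1e^{s'}$. In these cylindrical coordinates about $q$, the
conformal factor is a constant times
\[
 \cosh(s'/2)+\tfrac12e^{s'/2}v_n/\psi_0 .
\]
After increasing $n(\mu)$, its $s'$-derivative has the sign of $s'$ wherever
$|s'|\ge s_0$ in $B_q$, and Lemma~\ref{lem:foliation} applies again. There is
exactly one such surface, $S_1$.

By uniqueness $S_1$ and $S_2$ are axisymmetric, as are the neighboring leaves.
Lemma~\ref{lem:vacuum}(b) then shows that they are strictly stable MOTS. The
trapped region is invariant under rotations, so each component of the apparent
horizon is axisymmetric and hence minimal. The apparent horizon separates both
inner ends from the exterior, so it equals $S_1\cup S_2$.
\end{proof}

\section{Binary Black Hole Mergers}\label{sec:mergers}

\subsection{A small and a large black hole}

\begin{theorem}\label{thm:merger}
There are smooth, asymptotically flat vacuum data whose development contains a
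smooth family of spacelike Cauchy surfaces $\Sigma_\tau$, $0\le\tau\le1$, with
positive lapse and with the following properties.
\begin{itemize}
\item[(a)] The apparent horizon of $\Sigma_0$ consists of exactly two disjoint
spheres.
\item[(b)] These spheres continue to smooth families $S_1(\tau)$,
$S_2(\tau)\subset\Sigma_\tau$ of embedded, strictly stable MOTS.
\item[(c)] For some $\tau_*\in(0,1)$, the two MOTS are disjoint when
$\tau<\tau_*$, touch at exactly one point when $\tau=\tau_*$, and intersect
transversally along one circle when $\tau>\tau_*$.
\item[(d)] For $\tau\ge\tau_*$ they lie in the same component of the trapped
region, so that a common apparent horizon has formed.
\end{itemize}
The two families, with properties (b) and (c), persist under all sufficiently
small smooth perturbations of the vacuum data and of the slices. No symmetry
is required of the perturbations.
\end{theorem}

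\begin{proof}
In Steps 1--4 we work with the limiting data $(\psi_\mu^4\bar g,\,0)$. We move
the slices only within the domain of dependence of $B_q$. This is part of the
Kruskal spacetime, so the shell never has to be evolved.

\medskip\noindent\emph{Step 1: the polar ray.}
For small $\mu$ the limiting data contain a strictly stable minimal graph
$\bar u$, and $\bar u\to0$ smoothly as $\mu\to0$. The operator
$D\Hc_{\psi_0}(0):C^2_\ax\to C^0_\ax$ is an injective compact perturbation of
$1-\Delta$, hence invertible. So $L_0=D\theta[\bar u]$ is invertible between
these spaces for small $\mu$.

Use Kruskal coordinates $U,V$ for \eqref{eq:schw}. The initial slice is
$U+V=0$, the coordinate $V$ increases with $|y|$ on it, the future horizon is
$U=0$ and the singularity is $UV=1$. In $B_q$ the graph $\bar u$ is close to a
plane. For small $\mu$, the only critical point of $V$ on it is therefore a
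nondegenerate minimum $V_0>0$ at the pole $\vt=0$. We now fix $\mu$, so small
that Proposition~\ref{prop:AH} also holds.

The outgoing ray from the pole is the radial geodesic $V=V_0$, which falls
into the small hole. Fix $0<U_1<U_2<1/V_0$ and follow it up to $U=U_2$. On
this ray both $\chi(0)$ and the tidal matrix are trace-free and invariant
under rotations, so they vanish. By \eqref{eq:riccati}, $\chi=0$ along the
whole ray. In particular the nearby rays have no focal points, and
$(x,\lambda)\mapsto\gamma_x(\lambda)$ is an embedding for $x$ near the pole. A
smooth axisymmetric 2-tensor which vanishes at the pole vanishes there to
second order. For $u$ near $\bar u$ and small $\vt$ we thus have
\begin{equation}\label{eq:chismall}
 |\chi|\le C\bigl(\vt^2+\|u-\bar u\|_{C^2}\bigr)
\end{equation}
along the rays from $S[u]$.

\medskip\noindent\emph{Step 2: the slices.}
Let $C_0$ be a large constant and $\alpha>0$ a small parameter. Put
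$I=(-V_0-C_0\alpha,\,U_2)$. Choose a smooth function $Q_1(U)$, equal to $-U$
outside $I$ and greater than $-U$ in $I$, such that
\[
 -C_0\le Q_1'\le-\alpha,\qquad Q_1(U_1)>V_0 .
\]
For example, let the slope change from $-1$ to $-\alpha$ within distance
$\alpha$ of the left end of $I$. Keep that slope up to $U_1$, and return to
$-U$ between $U_1$ and $U_2$. Define $\Sigma_\tau$ by
\[
 V=Q_\tau(U):=-(1-\tau)U+\tau Q_1(U),
\]
and let it coincide with $\Sigma_0$ elsewhere. These slices are spacelike
because $Q_\tau'\le-\alpha$. Where they differ from $\Sigma_0$ they have
$V\le V_0+C_0\alpha$ and $U\le U_2$. For small $\alpha$ they therefore move
only within a fixed compact subset of the development of $B_q$.

The sphere $S_1(\tau)=\Sigma_\tau\cap\{U=0\}$ is a MOTS. It is strictly
stable, because the expansion of the symmetry spheres is a positive multiple
of $-U$.

\medskip\noindent\emph{Step 3: the large horizon.}
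Constants are now independent of $\alpha$ and $\tau$. Let $u\in C^2_\ax$ with
$\|u-\bar u\|_{C^2}\le\alpha$. Outside a cap $\vt\le C_1\sqrt\alpha$, the
graph lies where $\Sigma_\tau=\Sigma_0$, so $\Lambda=0$. The rays from the cap
are close to the polar ray, and on them $U'\ge c>0$ and $V'\ge0$. Hence
\[
 \frac{d}{d\lambda}\bigl(V-Q_\tau(U)\bigr)\ge c\alpha .
\]
The function $V-Q_\tau(U)$ is nonpositive at $\lambda=0$ and positive at
$U=U_2$. So each ray meets $\Sigma_\tau$ once, with $\Lambda\le C$. Under a
variation $\delta u=f$,
\[
 |\delta\Lambda|\le C\alpha^{-1}\|f\|_{C^1},\qquad
 |\delta\chi|\le C\|f\|_{C^2}.
\]
By \eqref{eq:chismall}, $|\chi|\le C\alpha$ on these rays. Since
\[
 DP_\tau(u)f=D\theta[u]f-|\chi(\Lambda)|^2\,\delta\Lambda
 -2\int_0^\Lambda\langle\chi,\delta\chi\rangle\,d\lambda,
\]
we obtain
\[
 \|P_\tau(\bar u)\|_{C^0}\le C\alpha^2,\qquad
 \|DP_\tau(u)-L_0\|_{C^2\to C^0}\le C\alpha .
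\]
For small $\alpha$ the contraction principle gives a smooth family $u_\tau$
with $P_\tau(u_\tau)=0$, $u_0=\bar u$ and
$\|u_\tau-\bar u\|_{C^2}\le C\alpha^2$.

Let $S_2(\tau)=S_\tau[u_\tau]$. It is embedded, because over the cap it is a
graph $\lambda=\Lambda(x)$ in an embedded null hypersurface which meets
$\Sigma_0$ only at $\lambda=0$. The function $f=L_0^{-1}1$ is positive, and
$DP_\tau(u_\tau)f\ge1-C\alpha>0$. By Lemma~\ref{lem:transport}, $S_2(\tau)$ is
a strictly stable MOTS. We now fix $\alpha$.

\medskip\noindent\emph{Step 4: the crossing.}
Only the cap can meet $S_1(\tau)$. At a critical point of $U$ on the cap,
$S_2(\tau)$ is tangent to a symmetry sphere, so the ray through that point is
radial. This ray left $S[u_\tau]$ at a critical point of $V$, which can only
be the pole. On the edge of the cap $U\le-V_0-C_0\alpha$, which is less than
the value at the pole. So $U$ decreases with $\vt$, with nonzero derivative
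for $\vt>0$.

The maximum at the pole is nondegenerate. Indeed, the Hessian of
$V=Q_\tau(U)$ on $S_2(\tau)$ there is proportional to the difference between
the null second fundamental forms of $S_2(\tau)$ and of the tangent symmetry
sphere. The first is zero, and the second is a nonzero multiple of the metric.

Let $(U_p,V_p)$ be the position of the pole, and let a dot denote
$\partial_\tau$. The slices move to the future, so
$DP_\tau(u_\tau)\dot u_\tau=|\chi(\Lambda)|^2\partial_\tau\Lambda\ge0$. By
Lemma~\ref{lem:transport} and (F1), $\dot u_\tau\ge0$, and hence
$\dot V_p\le0$. Since $U_p\in I$, differentiating $V_p=Q_\tau(U_p)$ gives
\[
 |Q_\tau'(U_p)|\,\dot U_p=Q_1(U_p)+U_p-\dot V_p>0 .
\]
Initially $U_p=-V_0<0$. At $\tau=1$ we have $Q_1(U_p)\le V_0<Q_1(U_1)$, so
$U_p>U_1>0$. This proves (c) for the limiting data.

The picture is stable under small smooth changes of the two families. The
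reason is that a defining function of $S_1(\tau)$, restricted to $S_2(\tau)$,
has only one critical point near the level zero. That point is a nondegenerate
maximum, and its value passes through zero with positive speed.

\medskip\noindent\emph{Step 5: passage to vacuum.}
By Lemma~\ref{lem:vacuum} and (F3), the developments of $(g_n,K_n)$ converge
smoothly to the Kruskal metric on the compact set used above. The
identification can be taken axisymmetric, and we use the same slices. The
family $S_1(\tau)$ persists by (F1).

For axisymmetric graphs, $\theta[u]$ is the mean curvature given by
\eqref{eq:H}. This expression and its derivative in $u$ involve only $\psi$,
$\bar\nabla\psi$ and $\partial_s\bar\nabla\psi$, all of which converge
uniformly. The integral in \eqref{eq:P} involves only the region of smooth
convergence. Thus $P_\tau$ and $DP_\tau$ converge as maps
$C^2_\ax\to C^0_\ax$, uniformly in $\tau$. The family $u_\tau$ and its strict
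stability therefore persist. By interior regularity the solutions converge
smoothly in $(\tau,x)$ near the cap, so (c) persists too. At $\tau=0$ the two
surfaces are those of Proposition~\ref{prop:AH}. Fixing a large $n$ gives
(a)--(c), so far with nonnegative lapse.

Now choose a future timelike vector field which, outside a compact set, is the
geodesic unit normal field of $\Sigma_0$. Flow $\Sigma_\tau$ along it for the
time $\iota\tau$. For small $\iota>0$ this gives spacelike Cauchy surfaces
with positive lapse, and it leaves $\Sigma_0$ unchanged. Properties (b) and
(c) survive by (F1) and Step~4. Together with (F3), the same reasoning gives
the statement about perturbations. Finally, the trapped region contains the
closed interiors of both MOTS, and their union is connected for
$\tau\ge\tau_*$. This proves (d).
\end{proof}

Since $U_1V_0$ may be taken arbitrarily close to one, the tip of the large
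horizon can be made to reach an arbitrarily small value of $r/m_1$ inside the
small hole. The overlap is then deep, but it covers little area. Large
overlaps occur in the next example.

\subsection{Equal-mass head-on collision}

\subsubsection{The close limit}

Consider the Brill--Lindquist data~\cite{BL}
\[
 g=\Bigl(1+\frac{m}{4r_+}+\frac{m}{4r_-}\Bigr)^4g_{\mathrm{Eucl}},\qquad K=0,
\]
where $r_\pm$ are the Euclidean distances to two punctures a distance $d$
apart, and $m$ is the ADM mass. In bispherical coordinates
$g_{\mathrm{Eucl}}=d^2D^{-4}\bar g$ and $r_\pm=d\,e^{\mp s/2}/D$. Hence
\begin{equation}\label{eq:BL}
 g=\Bigl(\frac{m}{2\eps}\Bigr)^2\psi^4\bar g,\qquad
 \psi=\cosh\frac s2+\frac{\eps}{D},\qquad \eps=\frac{2d}{m}.
\end{equation}
The punctures are at $s=\pm\infty$, spatial infinity is at $p$, and the
midpoint between the holes is $s=0$, $\vt=\pi$. For small $\eps$ the common
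horizon is near $D=\eps$. Inside it lies the region
\[
 \Nc=\bigl\{|s|\le1,\ D\ge\eps\sqrt{\log(1/\eps)}\bigr\}.
\]

Take units in which $m=2\eps$. Around each point of $\Nc$, a ball of radius
$cD$ rescaled to unit size has uniformly bounded geometry. By (F3) the
development exists there in Gaussian normal coordinates $(t,s,x)$ for
$0\le t\le cD$, and
\begin{equation}\label{eq:geom}
 |\partial^j g_{\mu\nu}|\le C_jD^{-j}.
\end{equation}
As $\eps\to0$ this range includes any fixed multiple of $m$.

Fix $B>0$ and $0<v<1$. We call a smooth family of slices \emph{admissible} if
over $\Nc$ it has the form $t=T_\tau(s,\vt)$, with
\[
 T_0=0,\qquad 0\le T_\tau\le Bm,\qquad |dT_\tau|_g\le v .
\]
Nothing is required of the higher derivatives of $T_\tau$, or of the slices
outside $\Nc$.

Let $z=ms/(2\eps)$, which to leading order is the signed proper distance from
the plane of symmetry. Let $\Gamma$ solve $(1-\Delta)\Gamma=4\pi\delta$ on the
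unit sphere, with the source at $\vt=0$. In terms of a Legendre function,
\begin{equation}\label{eq:Gamma}
 \Gamma(\vt)=\frac{\pi}{\cosh(\sqrt3\pi/2)}\,
 \mathsf P_{-\frac12+\frac{\sqrt3}{2}i}(-\cos\vt).
\end{equation}
It is positive, and equals $2\log(1/\vt)+O(1)$. It is strictly decreasing,
because $\sin\vt\,\Gamma'=-\int_\vt^\pi\Gamma\sin\vt'\,d\vt'$.

\begin{theorem}\label{thm:BL}
Let $d/m$ be sufficiently small, depending only on $B$ and $v$. The data then
contain two disjoint, strictly stable minimal spheres $S_\pm$, each enclosing
one puncture. In every admissible slicing they continue, for all $\tau$, to
smooth families of strictly stable MOTS $s=s_\pm(\tau,\vt)$. For each
$\vt_0>0$, the points of $S_\pm(\tau)$ with $\vt\ge\vt_0$ satisfy
\begin{equation}\label{eq:tube}
 t\pm z=m\,\Gamma(\vt)+O\Bigl(\frac{m}{\log(m/d)}\Bigr),
\end{equation}
with a constant depending only on $B$, $v$ and $\vt_0$. If $\vt_0$ is small
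enough in terms of $B$, then $s_-<0<s_+$ for $\vt\le\vt_0$.
\end{theorem}

\begin{proof}
The data and the class of slicings are invariant under $s\mapsto-s$, so it
suffices to treat $S_+$. Its outward normal points towards decreasing $s$. By
\eqref{eq:P} we must solve
\begin{equation}\label{eq:calP}
 \Pc(u):=-\psi^2P_\tau(u)
 =\Hc_\psi(u)+\psi^2\int_0^\Lambda|\chi|^2\,d\lambda=0 .
\end{equation}
Its leading part is $(1-\Delta)u=k(u,\vt)$, where
\[
 k(s,\vt)=4\eps s\,(s^2+\vt^2)^{-3/2}.
\]
For small $s>0$ this source is concentrated at the pole and has integral close
to $8\pi\eps$. The height $\eta$ of the surface at the pole should then
satisfy $\eta=4\eps\log(1/\eta)$. We take this equation as the definition of
$\eta$, and put
\[
 l=\log(1/\eta),\qquad \vr=\eta+\vt,\qquad
 \Gc=(1-\Delta)^{-1},\qquad \hat u=\Gc k(\eta,\cdot).
\]
Then $l\sim\log(1/\eps)$ and $\eps/\eta=1/(4l)\to0$. So the surface stays in
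the weak-field zone of the end at $p$. We give $C^2_\ax$ and $C^0_\ax$ the
norms
\begin{equation}\label{eq:norms}
 \|f\|_X=\sup\Bigl(\frac{|f|}{\log(10/\vr)}+\vr|\nabla f|
 +\vr^2|\nabla^2f|\Bigr),\qquad
 \|F\|_Y=\sup\frac{|F|}{1+\eta^{1/2}\vr^{-5/2}} .
\end{equation}
Let $\Bc$ be the ball $\|u-\hat u\|_X\le\eps l^{-1/2}$. By
Lemma~\ref{lem:green}, every $u\in\Bc$ satisfies
\begin{equation}\label{eq:ball}
 \|u\|_X\le C\eps,\qquad u\ge c\,\eps\log(10/\vr),\qquad
 |u-\eta|\le C\eps\bigl(\log(2\vr/\eta)+l^{1/2}\bigr).
\end{equation}
In particular $0<u\le C\eta$, and $D$ is comparable to $\vr$ on the graph. The
graph therefore lies well inside $\Nc$.

We next estimate the rays. By \eqref{eq:ball}, $|\chi(0)|\le C\eps\vr^{-2}$.
By \eqref{eq:geom}, the Christoffel symbols along the ray are $O(\vr^{-1})$
and the curvature is $O(\vr^{-2})$. For $\lambda\le C\eps$ we have
$(t-T_\tau)'\ge(1-v)/2$. So the ray meets $\Sigma_\tau$ once, and
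\eqref{eq:riccati} gives
\begin{equation}\label{eq:rays}
 \Lambda\le C\eps,\qquad |\chi|\le C\eps\vr^{-2}.
\end{equation}
There are no focal points, since $\Lambda|\chi|\le Cl^{-2}$. After rescaling
by $\vr$, the geodesic and Riccati equations have uniformly smooth
coefficients. A variation $\delta u=f$ therefore gives
\begin{equation}\label{eq:rayvar}
\begin{split}
 |\delta\Lambda|&\le C(|f|+\vr|\nabla f|)\le Cl\|f\|_X,\\
 |\delta\chi|&\le C\vr^{-2}(|f|+\vr|\nabla f|+\vr^2|\nabla^2f|)
 \le Cl\vr^{-2}\|f\|_X .
\end{split}
\end{equation}

Let $L_0=1-\Delta-\Vc$, where $\Vc=\partial_sk(\eta,\cdot)$. From
\eqref{eq:ball}--\eqref{eq:rayvar}, Lemmas~\ref{lem:remainder}
and~\ref{lem:linear} show that
\begin{equation}\label{eq:three}
 \|\Pc(\hat u)\|_Y\le C\eps/l,\qquad
 \|D\Pc(u)-L_0\|\le Cl^{-1/2}\ \text{ on }\Bc,\qquad \|L_0^{-1}\|\le C .
\end{equation}
The contraction principle gives a smooth family of solutions $u_\tau$ of
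\eqref{eq:calP}, with $\|u_\tau-\hat u\|_X\le C\eps/l$. The initial solution
does not depend on the slicing. It is positive, so its graph separates the
puncture $s=+\infty$ from the other two ends.

Along a ray the coordinate velocity differs from $-\partial_s$ by
$O(\eps/\vr)$. The angular displacement is thus $O(\eps^2/\vr)$, and
\begin{equation}\label{eq:position}
 t+s=u_\tau(x)+O(\eps^2/\vr).
\end{equation}
The Jacobi fields change by $O(\eps/\vr)$, and $|\nabla\Lambda|\le C$. The map
sending $x$ to the angular position of $\gamma_x(\Lambda)$ is therefore
$O(1/l)$-close to the identity in $C^1$. So $S_+(\tau)=S_\tau[u_\tau]$ is an
embedded graph.

For stability, let $f$ solve $D\Pc(u_\tau)f=k(\eta,\cdot)$. The right side is
positive and has $Y$-norm $O(\eps)$. By \eqref{eq:three} and
Lemma~\ref{lem:linear},
\[
 |f-\hat u|\le C\eps l^{-1/2}\log(10/\vr).
\]
Hence $f>0$ by \eqref{eq:ball}. The variation $-f$ is outward, and
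$DP_\tau(u_\tau)(-f)>0$. By Lemma~\ref{lem:transport}, $S_+(\tau)$ is a
strictly stable MOTS.

Finally, for $\vt\ge\vt_0$ Lemma~\ref{lem:green} gives
$u_\tau=2\eps\Gamma+O(\eps/l)$, and \eqref{eq:position} becomes
\eqref{eq:tube}. Near the pole, \eqref{eq:ball} and \eqref{eq:position} give
$s_+\ge c\,\eps\log(10/\vr)-(2B+1)\eps$. This is positive for $\vt\le\vt_0$ if
$\vt_0$ and $\eps$ are small.
\end{proof}

\subsubsection{Time of contact and size of the overlap}

By geodesic slicing we mean $T_\tau=\tau$ over $\Nc$. By harmonic slicing we
mean, over $\Nc$, the level sets of the solution of $\Box\tilde t=0$ with
$\tilde t=0$ and $\partial_t\tilde t=1$ on $\Sigma_0$.

\begin{corollary}\label{cor:BL}
\textup{(a)} Let $\iota>0$, and let $d/m$ be small in terms of $B$, $v$ and
$\iota$. In an admissible slice, $S_+(\tau)$ and $S_-(\tau)$ are disjoint if
$T_\tau(0,\vt)\le(\Gamma(\vt)-\iota)m$ throughout $\Nc\cap\{s=0\}$. They
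intersect if $T_\tau(0,\vt)\ge(\Gamma(\vt)+\iota)m$ at one point.

\textup{(b)} In geodesic or harmonic slicing, the time of first contact is
\[
 \tau_{\mathrm{touch}}=\frac{\pi m}{\cosh(\sqrt3\pi/2)}
 +O\Bigl(\frac m{\log(m/d)}\Bigr).
\]

\textup{(c)} Let $b>\Gamma(\pi)$, and define $\vt_b$ by $\Gamma(\vt_b)=b$. In
either of these slicings, the fraction of the area of each horizon which lies
inside the other at time $\tau=bm$ tends to
\[
 \tfrac12(1+\cos\vt_b)
\]
as $d/m\to0$. This limit is $1-O(e^{-b})$ for large $b$.
\end{corollary}

\begin{proof}
Choose $\vt_0$ as in the last statement of Theorem~\ref{thm:BL}, and with
$\Gamma(\vt_0)>B$. For fixed $\vt\ge\vt_0$ and small $s$, the function
$T_\tau\pm z$ increases with $\pm z$, with slope between $(1-v)/2$ and $2$. By
\eqref{eq:tube}, both $s_+$ and $-s_-$ have the sign of
$m\Gamma(\vt)-T_\tau(0,\vt)$ whenever its absolute value exceeds the error
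term. Since $s_+>s_-$ for $\vt\le\vt_0$, part (a) follows by continuity.

Geodesic slicing is admissible. For harmonic slicing, \eqref{eq:geom} and the
local estimates for the wave equation give $d\tilde t=dt+O(t/D)$. So
$T_\tau=\tau(1+O(\eps/D))$ and $|dT_\tau|=O(\eps/D)$ for bounded $\tau/m$, and
this slicing is admissible too. Part (b) follows from the sign statement
above, since $\min\Gamma=\Gamma(\pi)$.

At $\tau=bm$ the overlap is the set where $s_+<s_-$, and this set converges to
the cap $\vt>\vt_b$. The area element of $S[u_\tau]$ is $\psi^4W$ times the
round one, and $\psi^4W\to1$ uniformly. By \eqref{eq:rays}, transport along
the rays changes it by a factor $1+O(l^{-2})$. This gives the limit in (c).
Finally, $\vt_b^2$ is comparable to $e^{-b}$.
\end{proof}

The geodesic slices in (c) extend to Cauchy surfaces for every $b$. Take
$t=\tau\,\zeta\bigl(D/(\eps\sqrt{\log(1/\eps)})\bigr)$, where $\zeta$ is a
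small positive constant on $[0,\frac12]$ and equals one on $[1,\infty)$. These
slices stay within the local existence time given by (F3), and their slope
tends to zero with $\eps$.

The overlap in (c) cannot be made complete. The exterior of $S_-$ is
connected, and it contains both spatial infinity and the puncture
$s=+\infty$. Since $S_+$ separates these two ends, an open part of it lies
outside $S_-$. The supremum of the overlap fraction for Brill--Lindquist
binaries is therefore one, and it is not attained.

\section{Conclusions}\label{sec:concl}

The intersection of individual horizons found in~\cite{SPRTW} occurs in
solutions of the full vacuum equations. It can start from an apparent horizon
with two components, it needs no loss of stability, and it does not depend on
symmetry or fine tuning. For close equal-mass Brill--Lindquist data it occurs
in every admissible slicing which advances far enough on the plane of
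symmetry. The explicit function \eqref{eq:Gamma} then fixes the time of
contact and the size of the overlap. In particular, strict stability places no
limit on the penetration short of the topological one.

Each theorem has its restrictions. The first uses a large mass ratio and
slices which are nearly null around the small hole. The second starts after
the common horizon has formed. Its error bound decays only logarithmically, so
it gives no quantitative prediction at the separations usually simulated.
Neither covers the particular inspiral of~\cite{SPRTW}. A proof for comparable
masses which begins before the common horizon forms remains open. Equation
\eqref{eq:P} suggests that, for a head-on collision, the main step would be to
show that the two polar rays meet within the Cauchy development.

\appendix
\section{Weighted estimates for the close limit}

We use the notation of the proof of Theorem~\ref{thm:BL}. All functions are
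axisymmetric, and all constants are independent of $\eps$. We shall repeatedly
use $4\eps l=\eta\le\vr$, the bound $\sup|f|\le Cl\|f\|_X$, and
\begin{equation}\label{eq:Y}
 \|\eps\vr^{-3}\log(2\vr/\eta)\|_Y\le C/l,\qquad
 \|\eta\vr^{-1}\|_Y\le C\eta^{1/2}.
\end{equation}

\begin{lemma}\label{lem:green}
The map $\Gc:Y\to X$ is uniformly bounded. Moreover
\[
 \|\hat u\|_X\le C\eps,\qquad \hat u\ge c\,\eps\log(10/\vr),\qquad
 |\hat u-\eta|\le C\eps\log(2\vr/\eta),
\]
and $\hat u=2\eps\Gamma+O(\eps\eta l)$ on $\vt\ge\vt_0$ for each fixed
$\vt_0>0$.
\end{lemma}

\begin{proof}
The kernel of $\Gc$ is $\Gamma(\operatorname{dist}(x,x'))/4\pi$, which is
comparable to $\log(10/\operatorname{dist})$. The weight in the $Y$-norm has
bounded integral and is at most $C\vr^{-2}$. Let $\|F\|_Y\le1$ and $f=\Gc F$.
Splitting the integral at $\operatorname{dist}=\vr/2$ gives
$|f|\le C\log(10/\vr)$. So $\Delta f=f-F$ is $O(\vr^{-2})$ and has bounded
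$L^1$ norm. Integrating $(\sin\vt\,f')'=\sin\vt\,\Delta f$ from the nearer
pole gives $|f'|\le C\vr^{-2}\sin\vt$. The same formula shows that
$\cot\vt\,f'$ is continuous at the poles. Since $f''=\Delta f-\cot\vt\,f'$, we
conclude that $f\in C^2$ and $\|f\|_X\le C$.

The source $k=k(\eta,\cdot)$ is positive, and direct integration gives
\[
 \|k\|_Y\le C\eps,\quad \int k=8\pi\eps(1+O(\eta)),\quad
 \int|\log(\vt/\eta)|\,k\le C\eps,\quad \int\vt\,k\le C\eps\eta l .
\]
The first bound gives $\|\hat u\|_X\le C\eps$. The part of the source in
$\vt\le\eta$ alone gives the lower bound on $\hat u$. The next two bounds give
$\hat u(0)=4\eps l+O(\eps)=\eta+O(\eps)$, and integrating
$|\nabla\hat u|\le C\eps/\vr$ then bounds $\hat u-\eta$. For $\vt\ge\vt_0$ the
kernel is smooth in $x'$ near the pole, while $k=O(\eps\eta)$ away from the
pole. The second and fourth bounds thus give the comparison with
$2\eps\Gamma$.
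\end{proof}

\begin{lemma}\label{lem:remainder}
We have $\|\Pc(\hat u)\|_Y\le C\eps/l$, and
$\|D\Pc(u)-L_0\|_{X\to Y}\le Cl^{-1/2}$ for $u\in\Bc$.
\end{lemma}

\begin{proof}
Write $\Pc(u)=(1-\Delta)u-k(u,\vt)+R(u)$, and put
$e=\eps\vr^{-3}+\eta\vr^{-1}$. We claim that on $\Bc$
\begin{equation}\label{eq:R}
 |R(u)|\le C\eps e,\qquad |DR(u)f|\le Ce\quad\text{for }\|f\|_X\le1 .
\end{equation}
By \eqref{eq:H} and \eqref{eq:calP}, $R$ is the sum of five terms. We estimate
them with \eqref{eq:ball}.

\begin{enumerate}
\item The term $\Delta u-\operatorname{div}(\nabla u/W)$ is
$O(\eps^3\vr^{-4})$. Its variation is $O(\eps^2\vr^{-4})$.

\item We have $|\nabla\log\psi|\le C\eps\vr^{-2}$ and
$|\partial_s\nabla\log\psi|\le C\eps\vr^{-3}$. So
$4W^{-1}\nabla u\cdot\nabla\log\psi$ is $O(\eps^2\vr^{-3})$, and its variation
is $O(\eps\vr^{-3}+l\eps^2\vr^{-4})$.

\item The third term is the value at $s=u$ of
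\[
 r=4\partial_s\log\psi-s+k
 =\Bigl(\frac{2\sinh(s/2)}{\psi}-s\Bigr)
 -\Bigl(\frac{4\eps\sinh s}{\psi D^3}-k\Bigr).
\]
Here $|s|\le C\eta$, $D^2=(s^2+\vt^2)(1+O(\vr^2))$ and
$\psi=1+O(s^2+\eps/\vr)$. Hence
\[
 |r|\le C(\eta^3+\eps\eta\vr^{-1}+\eps^2\vr^{-3}),\qquad
 |\partial_sr|\le C(\eta^2+\eps\vr^{-1}+\eps^2\vr^{-4}).
\]
The variation is at most $Cl|\partial_sr|$.

\item We have $|\partial_s\log\psi|\le C\eps\vr^{-2}$ and
$|\partial_s^2\log\psi|\le C\vr^{-2}$ on the graph. So
$4(W^{-1}-1)\partial_s\log\psi$ is $O(\eps^3\vr^{-4})$, and its variation is
$O(l\eps^2\vr^{-4})$.

\item By \eqref{eq:rays} and \eqref{eq:rayvar}, the integral term in
\eqref{eq:calP} is $O(\eps^3\vr^{-4})$, and its variation is
$O(l\eps^2\vr^{-4})$.
\end{enumerate}
This proves \eqref{eq:R}, and $\|e\|_Y\le C/l$ by \eqref{eq:Y}.

For $s$ between $u$ and $\eta$ we have $|\partial_sk|\le C\eps\vr^{-3}$ and
$|\partial_s^2k|\le C\eps\vr^{-4}$. Lemma~\ref{lem:green} and \eqref{eq:ball}
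then give, for $\|f\|_X\le1$,
\begin{align*}
 |k(\hat u,\vt)-k(\eta,\vt)|&\le C\eps^2\vr^{-3}\log(2\vr/\eta),\\
 |(\partial_sk(u,\vt)-\Vc)f|&\le
 C\eps\vr^{-3}\bigl(\log(2\vr/\eta)+l^{1/2}\bigr).
\end{align*}
By \eqref{eq:Y}, the $Y$-norms of these terms are $O(\eps/l)$ and
$O(l^{-1/2})$ respectively. Since $(1-\Delta)\hat u=k(\eta,\cdot)$, the lemma
follows.
\end{proof}

The potential $\Vc$ is not small as a map from $X$ to $Y$. We can still invert
$L_0$, because to leading order $\Vc$ is the Laplacian of a small function.

\begin{lemma}\label{lem:linear}
For small $\eps$, the operator $L_0:X\to Y$ has a uniformly bounded inverse,
and
\[
 |L_0^{-1}F-\Gc F|\le Cl^{-1}\log(10/\vr)\,\|F\|_Y .
\]
\end{lemma}

\begin{proof}
Let $\Tc f=\Gc(\Vc f)$, so that $\Gc L_0=1-\Tc$. Since
$|\Vc|\le C\eps\vr^{-3}$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:T1}
 \|\Tc f\|_X\le Cl^{-1}\sup|f|\le C\|f\|_X .
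\end{equation}
We claim that also
\begin{equation}\label{eq:T2}
 |\Tc f|\le Cl^{-1}\log(10/\vr)\,\|f\|_X .
\end{equation}

Let $\|f\|_X\le1$. Then $|f-f(0)|\le\log(\vr/\eta)$, so
$\|\Tc(f-f(0))\|_X\le C/l$ by \eqref{eq:Y}. It remains to bound
$f(0)\,\Gc\Vc$. The function $(s^2+\vt^2)^{-1/2}$ is harmonic in flat space,
with $s$ and $\vt$ read as cylindrical coordinates. So
$h=4\eps(\eta^2+\vt^2)^{-1/2}$ satisfies $h''+h'/\vt=\Vc$. After cutting $h$
off near $\vt=\pi$, we have $(1-\Delta)h=-\Vc+O(\eps/\vr)$ on the sphere.
Therefore
\[
 |f(0)\,\Gc\Vc|\le Cl\bigl(\eps/\vr+\eta^{1/2}\log(10/\vr)\bigr)
 \le Cl^{-1}\log(10/\vr),
\]
where the last step uses $\vr\log(10/\vr)\ge c\,\eta l$. This proves
\eqref{eq:T2}.

By \eqref{eq:T2}, $\sup|\Tc f|\le C\|f\|_X$. Inserting this into \eqref{eq:T1}
gives $\|\Tc^2\|\le C/l$. Hence $(1-\Tc)^{-1}=(1+\Tc)(1-\Tc^2)^{-1}$ is
uniformly bounded, and so is $L_0^{-1}=(1-\Tc)^{-1}\Gc$. Finally,
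$L_0^{-1}F-\Gc F=\Tc L_0^{-1}F$, to which \eqref{eq:T2} applies.
\end{proof}

\end{document}
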